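# Dynamic Split Completion in deterministic worst-case time $2^{O(\sqrt k)}$

Claude

*Autonomous unpublished manuscript*

## Abstract

Majewski, Pilipczuk and Zych-Pawlewicz gave a randomized data structure that maintains whether a fully dynamic $n$-vertex graph can be made split by adding at most $k$ edges. Its amortized update time is $5^k(k\log n)^{O(1)}$. They asked whether the randomization, the dependence on $n$, or the amortization can be removed.

We remove all three at once and make the dependence on $k$ subexponential. Our structure is deterministic and takes worst-case time $2^{O(\sqrt k)}$ per update. The order of the exponent is optimal under the Exponential Time Hypothesis. A second structure has constant amortized update time and accepts any $k$ at query time. We also maintain Split Vertex Deletion in deterministic worst-case time $2^{O(k)}$.

## 1. Introduction

A graph is *split* if its vertices can be partitioned into a clique and an independent set. *Split Completion* asks whether a graph can be made split by adding at most $k$ edges. *Split Edge Deletion* and *Split Vertex Deletion* are defined analogously. We consider a graph $G=(V,E)$ on $V=[n]$ that starts edgeless and undergoes edge insertions and deletions. We write $m=|E|$.

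### Previous results

Hammer and Simeone [11] showed that the edit distance to split graphs is determined by the degree sequence. Ibarra [12] maintained whether $G$ is split, the case $k=0$, in constant time per update.

Statically, Split Completion is solvable in time $2^{O(\sqrt k\log k)}n^{O(1)}$ [10]. This was later improved to $2^{O(\sqrt k)}n^{O(1)}$ (see [6, Exercise 5.17] and the survey [5]).

To our knowledge, the best dynamic result is the following.

> **Theorem (Majewski, Pilipczuk, Zych-Pawlewicz [15]).** For $k,d$ fixed at initialization, a randomized data structure maintains the answer to Split Completion with initialization time $k^{O(1)}d^2n(\log n)^{O(1)}$ and amortized update time $5^kk^{O(1)}d^2(\log n)^{O(1)}$. Each answer is correct with probability $1-O(n^{-d})$.

The authors report that the polylogarithmic factor is $\log^4 n$. They ask whether the structure can be derandomized, whether the update time can be a function of $k$ alone, and whether amortization can be avoided.

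### New results

A *query with budget $k$* returns a minimum solution if its size is at most $k$, and otherwise answers "no".

**Theorem 1.** For $k\ge1$ fixed at initialization, there is a deterministic data structure with the following guarantees.

- It is initialized in time $O(k^2n+k^3)$ and occupies $O(k^2n+k^3)$ words between operations.
- An edge insertion or deletion takes worst-case time $O(k^3)$.
- A Split Completion or Split Edge Deletion query with budget $k$ takes worst-case time $O(11^{\sqrt k})$.

In particular, the answer, with an optimal solution when the answer is yes, can be maintained in deterministic worst-case time $O(11^{\sqrt k})$ per update.

This answers all three questions of [15]. If amortization is allowed, updates become independent of $k$ as well.

**Theorem 2.** There is a deterministic data structure, initialized without any parameter, that processes $U$ updates interleaved with Split Completion or Split Edge Deletion queries of arbitrary budgets $k_1,\dots,k_q\ge1$ in total time
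$$O\Big(n+U+\sum_{i=1}^q 11^{\sqrt{k_i}}\Big).$$
It occupies $O(n+m)$ words between operations.

The method of Theorem 1 also handles vertex deletion, which [15] does not treat. There a yes-instance can be $\Omega(n)$ edge edits away from every split graph.

**Theorem 3.** For $k\ge1$ fixed at initialization, there is a deterministic data structure with initialization time and space $k^{O(1)}n$ and worst-case update time $k^{O(1)}$. It answers a Split Vertex Deletion query with budget $k$ in worst-case time $2^{O(k)}$.

Section 7 shows that the exponents $O(\sqrt k)$ and $O(k)$ are optimal under the Exponential Time Hypothesis (ETH), even if a factor $n^{O(1)}$ is allowed.

### Approach

As in [15], we maintain a partition that minimizes the number of *defects*, meaning non-edges on the clique side and edges on the other side. The algorithm of [15] then branches on forbidden induced subgraphs, which it finds by sampling from large neighborhoods. We show that it suffices to list the defects of partitions that have only $O(k)$ of them (Section 3).

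We implement this listing in two ways. The first maintains exact moments of the defect graph and decodes them in time independent of $n$ (Section 4). The second uses timestamps and lazily cleaned lists (Section 5).

Several ingredients are known. Sums of identifiers are used in [15], and recovery from power sums is standard [9]. Our root finder uses classical digit-by-digit lifting (see [17] for power series and [16] for integers). We choose its base so that both the number of digits and a lookup table are small.

### Model

We use a word RAM with $\Theta(\log n)$-bit words and the usual arithmetic, including multiplication and integer division. We assume $n\ge2$ and $k\le n^2$. Longer integers are charged for: an arithmetic operation on $b$-word integers takes time $O(b^2)$, and addition or multiplication by a single word takes time $O(b)$ [14, §4.3.1].

Each update is labeled as the insertion of an absent edge or the deletion of a present edge. To accept redundant updates or unlabeled toggles, one can add a lazily initialized adjacency matrix [1, Exercise 2.12]. This preserves all time bounds but uses $O(n^2)$ memory.

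## 2. Defects

The two *sides* of a set $C\subseteq V$ are $C$ and $V\setminus C$. A *defect* of $C$ is a non-edge with both ends in $C$, or an edge with both ends outside $C$. Let $H(C)$ be the graph on $V$ formed by the defects, identified with its edge set. Put $\sigma(C)=|H(C)|$.

Counting edge ends in $C$ gives the formula of Hammer and Simeone:
$$\sigma(C)=\binom{|C|}{2}+m-\sum_{v\in C}\deg v. \tag{1}$$

The following facts are immediate from the definitions.

- The optimum of Split Completion is the minimum of $\sigma(C)$ over all vertex covers $C$ of $G$. For a minimizer $C$, the set $H(C)$ is an optimal solution.
- $G-S$ is split if and only if $S$ is a vertex cover of $H(C)$ for some $C$.
- Complementing both $G$ and $C$ leaves the defect graph unchanged.

We write $C+v$ and $C-v$ for adding and removing a vertex. A set $C'$ is *between* $W$ and $C$ if $W\cap C\subseteq C'\subseteq W\cup C$.

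**Lemma 4.** Let $W,C\subseteq V$, $X=W\setminus C$, $Y=C\setminus W$, and $s=\sigma(W)+\sigma(C)$.

(a) $|X|,|Y|\le1+\sqrt{2s}$, and $|X|+|Y|\le s+2$.

(b) There is a single set of at most $3s+1$ pairs that contains $H(C')$ for every $C'$ between $W$ and $C$.

*Proof.* Put $\alpha=|X|$ and $\beta=|Y|$. Every pair inside $X$ or inside $Y$ is a defect of $W$ or of $C$. Hence $\binom\alpha2+\binom\beta2\le s$. (A similar count appears in [15].) This gives (a), using $t-1\le\binom t2$ for integers $t\ge0$.

If a pair has at most one end in $X\cup Y$, then on its two ends $C'$ agrees with $W$ or agrees with $C$. So every defect of $C'$ lies in $H(W)\cup H(C)$ or joins $X$ to $Y$. Finally,
$$\alpha\beta\le\frac{\alpha^2+\beta^2}2\le\alpha(\alpha-1)+\beta(\beta-1)+1\le2s+1. \qquad\square$$

The next lemma is essentially due to Ibarra [12]; see also [15].

**Lemma 5.** After $O(n)$ initialization, one can maintain all degrees, a set $A$ minimizing $\sigma$, and the value $\sigma(A)$, in worst-case time $O(1)$ per update. Initially $A=\emptyset$. Each update changes the membership of at most six vertices, which are reported.

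*Proof.* Keep the vertices in an array sorted by degree, $d_1\ge\dots\ge d_n$. Also keep the position of each vertex, and the number $c_j$ of vertices of degree at least $j$.

To raise $\deg v$ from $j$ to $j+1$, swap $v$ with the vertex at position $c_{j+1}+1$ and increment $c_{j+1}$. To lower it from $j$, swap $v$ with the vertex at position $c_j$ and decrement $c_j$. Each such step changes one entry $d_i$.

By (1), the prefix of length $i$ minimizes $\sigma$ among sets of size $i$. Extending the prefix from length $i-1$ to $i$ changes $\sigma$ by $i-1-d_i$, which is increasing in $i$. So the prefix $A$ of length $|\{i:d_i\ge i\}|$ is optimal.

Each step makes one swap and changes this length by at most one, so it changes at most three memberships. An update consists of two steps. We maintain $\sigma(A)$ using (1). $\square$

From now on, $A$ denotes this set. Any other set $C$ is represented by the list $A\triangle C$. By (1), we can compute $\sigma(C)$ in time $O(1+|A\triangle C|)$.

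## 3. Answering queries with a defect oracle

A *defect oracle* receives a set $C$ and returns $H(C)$. Call $C$ *small* if $\sigma(C)\le6k+1$.

**Proposition 6.** A Split Completion or Split Edge Deletion query with budget $k$ can be answered with $2^{(2+\sqrt2)\sqrt k}k^{O(1)}$ time and oracle calls. All calls are on small sets.

*Proof.* Consider Split Completion. If $\sigma(A)>k$, answer "no". Otherwise obtain $H(A)$, and let $D$ be its set of non-isolated vertices. Then $|D|\le2k$. Let $\mathcal X$ consist of:

1. all cliques of $H(A)$ contained in $A\cap D$, including the empty set;
2. all singletons $\{x\}\subseteq A$ such that $xy\in H(A+y)$ for some $y\in D\setminus A$ with $A+y$ small.

For each $X\in\mathcal X$, run the following search from $C'=A\setminus X$, adding at most $1+2\sqrt k$ vertices along any branch.

- If $C'$ is not small, stop this branch. Otherwise obtain $H(C')$.
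- If no defect has both ends outside $C'$, then $C'$ is a vertex cover of $G$. Record it and stop this branch.
- Otherwise choose such a defect $uv$, and recurse on $C'+u$ and $C'+v$.

Among the recorded sets take one minimizing $\sigma$, and return its defects if there are at most $k$. Otherwise, or if nothing was recorded, answer "no".

*Correctness.* Every returned set is a valid completion. Suppose the optimum is at most $k$. Among the vertex covers minimizing $\sigma$, choose $C$ with $|A\triangle C|$ minimum. Put $X=A\setminus C$ and $Y=C\setminus A$. By Lemma 4 with $s\le2k$, every set between $A$ and $C$ is small, and $|Y|\le1+2\sqrt k$.

We claim that $X\in\mathcal X$. Since $X$ is independent in $G$, it is a clique of $H(A)$. So it has type 1, unless $X=\{x\}$ with $x\notin D$.

In that case, $C+x$ is a vertex cover closer to $A$, so $\sigma(C+x)>\sigma(C)$. Hence $x$ has a non-neighbor $y\in C$. As $x\notin D$, we have $y\notin A$, that is, $y\in Y$.

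The set $C-y$ is also closer to $A$, and it contains no more non-edges than $C$. So it is not a vertex cover, and $y$ has a neighbor $z\notin C$. Since $xy\notin E$, we have $z\ne x$, and thus $z\notin A$. Therefore $yz\in H(A)$ and $y\in D\setminus A$. The set $A+y$ is between $A$ and $C$, so it is small, and $xy\in H(A+y)$. Thus $X$ has type 2, proving the claim.

Now follow the search for this $X$. Whenever $A\setminus X\subseteq C'\subseteq C$, the set $C'$ is small. Any defect outside $C'$ is an edge of $G$, so it has an end in $C\setminus C'$. Hence some branch stays inside $C$ and, after at most $|Y|$ additions, records a vertex cover $C'\subseteq C$. This cover has $\sigma(C')\le\sigma(C)$, so it is optimal.

*Cost.* Order $D$ by nondecreasing degree in $H(A)$. If a vertex has $t$ later neighbors, each of them has degree at least $t$, so $t^2\le2k$. We can therefore enumerate the cliques in time $2^{\sqrt{2k}}k^{O(1)}$, by choosing the first vertex and a subset of its later neighbors. There are $O(k^2)$ sets of type 2. Each search has $O(2^{2\sqrt k})$ nodes, and each node takes $k^{O(1)}$ time and at most one oracle call.

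*Edge deletion.* The algorithm uses only membership in $A$, values of $\sigma$, and the oracle. So we can run it on the complement of $G$, with $V\setminus A$ in place of $A$. This solves Split Edge Deletion. $\square$

Since $2^{2+\sqrt2}<11$, the bound in Proposition 6 remains $O(11^{\sqrt k})$ after multiplication by any polynomial in $k$.

## 4. A worst-case oracle

### 4.1 Maintaining moments

Fix an integer $r\ge1$, and treat vertices as integers. For a graph $H$ on $[n]$ and a polynomial $F(x,y)$, put
$$\langle F\rangle_H=\sum_{(u,v):\,uv\in H}F(u,v),$$
where each edge is counted in both orientations. The *moments* of $H$ are the integers $\mu_{ij}(H)=\langle x^iy^j\rangle_H$ for $0\le i,j\le r$. By linearity, they give $\langle F\rangle_H$ for every $F$ of degree at most $r$ in each variable.

To *flip* a vertex is to move it to the other side. One flip can change $\Omega(n)$ defects, but its effect on the moments has a closed form.

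**Lemma 7.** With initialization time and space $O(r^2n+r^3)$, one can support edge updates in worst-case time $O(r^3)$. For any set $C$, the moments of $H(C)$ can be computed in worst-case time $O(r^3(1+|A\triangle C|))$.

*Proof.* We keep a working set $W$, which equals $A$ between operations. We store the moments of $H(W)$ and, for $0\le j\le r$ and $v\in V$, the sums
$$\omega_j=\sum_{u\in W}u^j,\qquad \nu_j(v)=\sum_{u\in N(v)}u^j.$$
All these integers are initially zero. They never exceed $n^{2r+2}$, so each takes $O(r)$ words.

Suppose the edge $uv$ is updated while $W$ is fixed. We adjust $\nu_j(u)$ and $\nu_j(v)$. If $u$ and $v$ are on different sides, $H(W)$ is unchanged. Otherwise the defect $uv$ appears or disappears, as determined by the side and the type of update. We add $u^iv^j+v^iu^j$ to $\mu_{ij}$, or subtract it, accordingly.

Now consider flipping $w$, and put $W_0=W-w$. Passing from $W_0$ to $W_0+w$ creates the defects $wu$ with $u\in W_0\setminus N(w)$. It destroys the defects $wu$ with $u\in N(w)\setminus W_0$. Define
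$$\delta_j=\sum_{u\in W_0\setminus N(w)}u^j-\sum_{u\in N(w)\setminus W_0}u^j=\sum_{u\in W_0}u^j-\nu_j(w).$$
The last expression is available from the stored sums, and
$$\mu_{ij}(H(W_0+w))-\mu_{ij}(H(W_0))=w^i\delta_j+w^j\delta_i.$$
So we can update the moments for a flip in either direction. We also change $\omega_j$ by $\pm w^j$.

Each operation needs $O(r^2)$ products $u^iv^j$ or $w^i\delta_j$. Each product comes from an earlier value by multiplication by one word. The time is therefore $O(r^3)$.

After an edge update, at most six flips restore $W=A$. To obtain the moments of $H(C)$, flip the vertices of $A\triangle C$, copy the moments, and flip the vertices back. $\square$

Lemma 7 needs no bound on the number of defects. This is why no amortization is required.

### 4.2 Integer roots in time independent of $n$

**Lemma 8.** After preprocessing in time $O(rn)$ and space $O(n)$, the following is possible. Given a nonzero $f\in\mathbb Z[x]$ of degree at most $r$, with coefficients of absolute value at most $n^b$, all its roots in $[n]$ can be found deterministically in time $(r+b)^{O(1)}$.

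*Proof.* Let $p$ be the largest prime with $p^{r+2}\le n$, or let $p=2$ if there is none. Trial division finds $p$ within the preprocessing time. By Bertrand's postulate, $(2p)^{r+2}>n$ in both cases. Hence
$$p^J>n\qquad\text{for }J=2r+4.$$

If $p^{r+2}\le n$, tabulate the roots of every nonzero polynomial of degree at most $r$ over $\mathbb F_p$, by trying all arguments. This takes time $O(rp^{r+2})=O(rn)$ and space $O(n)$. Otherwise $p=2$, and we test the two arguments when needed. Either way, the roots of such a polynomial over $\mathbb F_p$ can now be listed in time $O(r)$.

For nonzero $g\in\mathbb Z[x]$, let $g^*$ be $g$ divided by the largest power of $p$ that divides all its coefficients. Let $\overline g\ne0$ be the reduction of $g^*$ modulo $p$. Put $f_{j,t}(x)=f(t+p^jx)$. Compute $Z_0=\{0\}$ and, for $0\le j<J$,
$$Z_{j+1}=\{\,t+p^jc:\ t\in Z_j,\ 0\le c<p,\ \overline{f_{j,t}}(c)=0\,\}.$$

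*No root is lost.* Let $z\in[n]$ be a root of $f$, and suppose $t=z\bmod p^j$ lies in $Z_j$. Then $(z-t)/p^j$ is an integer root of $f_{j,t}^*$, so $z\bmod p^{j+1}$ lies in $Z_{j+1}$. By induction and $p^J>n$, we get $z\in Z_J$. It remains to evaluate $f$ on $Z_J\cap[n]$.

*Each $Z_j$ has at most $r$ elements.* Let $c$ be a root of $\overline g$ of multiplicity $e$, and let $h(x)=g(c+px)$. We claim that $\deg\overline h\le e$.

Write $g^*(c+x)=\sum_i a_ix^i$, so that $p\nmid a_e$. Then $g^*(c+px)=\sum_i a_ip^ix^i$, and the largest power of $p$ dividing all these coefficients is at most $p^e$. After division by it, every coefficient with $i>e$ is still divisible by $p$. This proves the claim.

Since $f_{j+1,\,t+p^jc}(x)=f_{j,t}(c+px)$, the claim shows that $\sum_{t\in Z_j}\deg\overline{f_{j,t}}$ does not increase with $j$. This sum is at most $r$ for $j=0$, and it bounds $|Z_{j+1}|$.

*Time.* We process $O(r^2)$ polynomials. Since $n<p^J$, their coefficients have absolute value at most
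$$(r+1)\,n^b\,(2p^J)^r=p^{O(r(r+b))}.$$
So each coefficient takes $O(r(r+b))$ words, and computing $g^*$ takes $O(r(r+b))$ rounds of division by $p$. The total time is polynomial in $r+b$. $\square$

### 4.3 Decoding

For $S\subseteq[n]$, write $P_S(x)=\prod_{s\in S}(x-s)$.

**Lemma 9.** Let $T,D\subseteq[n]$ be disjoint, with $|T\cup D|\le r$. Suppose $D$ contains all non-isolated vertices of $H-T$. Given $T$, $D$ and the moments of $H$, the edges of $H-T$ can be listed in time $r^{O(1)}$.

*Proof.* For distinct $u,v\in D$, evaluate
$$\big\langle P_{(T\cup D)-u}(x)\,P_{(T\cup D)-v}(y)\big\rangle_H.$$
Edges meeting $T$ contribute zero. All other edges have both ends in $D$, and on $D\times D$ the polynomial is nonzero exactly at $(u,v)$. So the value is nonzero if and only if $uv\in H$. $\square$

**Lemma 10.** After the preprocessing of Lemma 8, a graph $H$ with at most $r/2$ edges can be recovered from its moments in time $r^{O(1)}$.

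*Proof.* Consider the multiset that contains each vertex $v$ exactly $\deg_H v$ times. It has $\ell=\mu_{00}\le r$ elements, and its $i$th power sum is $\mu_{i0}$. Its elementary symmetric polynomials satisfy $e_0=1$ and Newton's identities
$$j\,e_j=\sum_{i=1}^j(-1)^{i-1}e_{j-i}\,\mu_{i0}\qquad(1\le j\le\ell).$$
They are integers of size at most $(2n)^r$. We thus obtain the polynomial $\prod_v(x-v)^{\deg_H v}$ in time $r^{O(1)}$.

Lemma 8 finds its set of roots $D$, which is the set of non-isolated vertices. Now apply Lemma 9 with $T=\emptyset$. $\square$

**Proof of Theorem 1.** Use Lemmas 5, 7 and 8 with $r=12k+2$. They give the stated initialization time, space and update time.

If $C$ is small, then $\sigma(A)\le\sigma(C)\le6k+1=r/2$, and Lemma 4(a) gives $|A\triangle C|=O(k)$. So Lemmas 7 and 10 return $H(C)$ in worst-case time $k^{O(1)}$. Proposition 6 gives the query bound. $\square$

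## 5. An oracle with constant amortized update time

**Proposition 11.** A deterministic data structure processes $U$ updates, interleaved with oracle calls on arbitrary sets $C_1,\dots,C_q$, in total time
$$O\Big(n+U+\sum_{i=1}^q(1+\sigma_i)\Big),$$
where $\sigma_i$ is the value of $\sigma(C_i)$ at the time of the call. It occupies $O(n+m)$ words between operations.

Theorem 2 follows from Propositions 6 and 11, because each oracle call made by a query with budget $k$ has $\sigma_i=O(k)$.

*Proof.* We keep a working set $W$, which is initially empty and afterwards equals the set of the latest call. Define
$$R(v)=(N(v)\triangle W)\setminus\{v\}.$$
A pair $vu$ is a defect of $W$ exactly when $u$ and $v$ are on the same side and $u\in R(v)$. Flipping $w$ does not change $R(w)$. Therefore
$$H(W\triangle\{w\})=H(W)\,\triangle\,\{wu:u\in R(w)\}. \tag{2}$$
The main task is to list $R(w)$ when $w$ is flipped.

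**Data.** Besides the structure of Lemma 5, we store:

- the set $W\triangle A$, as a doubly linked list with a pointer from each of its vertices;
- the time $\tau(v)$ of the last flip of each vertex $v$, initially $0$;
- each side of $W$, as a doubly linked list ordered by $\tau$, and the side of each vertex;
- for each $v$, a list $L_v$ of *records*, where a record names a vertex $u$ and says whether $uv$ was an edge when the record was made;
- a *log* of pairs, in which exactly the members of $H(W)$ occur an odd number of times.

We maintain two invariants for all $u\ne v$.

**(I1)** If $L_v$ has a record naming $u$, the newest such record gives the current adjacency of $u$ and $v$.

**(I2)** If $L_v$ has no record naming $u$, then $u\in R(v)$ if and only if $u$ and $v$ are on opposite sides and $\tau(u)>\tau(v)$.

Both hold initially with empty lists.

**Updates.** When $uv$ is updated, append a record naming $u$ to $L_v$ and a record naming $v$ to $L_u$. If $u$ and $v$ are on the same side, append $uv$ to the log. Update $A$ and $W\triangle A$. This takes constant time and preserves the invariants.

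**Flipping $w$.**

1. Read $L_w$ from newest to oldest, marking the named vertices in a scratch array. By (I1), this decides which marked vertices lie in $R(w)$.
2. Scan the side opposite to $w$ from its newest end, as long as $\tau(u)>\tau(w)$. By (I2), the unmarked vertices visited are exactly the remaining members of $R(w)$. Clear the marks and empty $L_w$.
3. For each $u\in R(w)$, append a record naming $u$ to $L_w$, append a record naming $w$ to $L_u$, and append $wu$ to the log. The adjacency is known, since for $u\in R(w)$ we have $wu\in E$ exactly when $u\notin W$.
4. Move $w$ to the newest end of the other side, with a new largest timestamp.

Every vertex visited in step 2 is marked or lies in $R(w)$. So the flip takes time $O(1+|L_w|+|R(w)|)$, where $L_w$ is the list that is discarded.

The log stays correct by (2), and (I1) is preserved because all new records are correct. For (I2), only pairs involving $w$ need checking.

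- Suppose the new $L_w$ does not name $u$. Then $u\notin R(w)$, and $\tau(u)<\tau(w)$, as required.
- Suppose $v\ne w$ and the new $L_v$ does not name $w$. By step 3, $v\notin R(w)$, which means that $vw\in E$ if and only if $v\in W$. By definition, $w\in R(v)$ when exactly one of $vw\in E$ and $w\in W$ holds. Hence $w\in R(v)$ if and only if $v$ and $w$ are on opposite sides. Since $\tau(w)>\tau(v)$, this is (I2).

**An oracle call on $C$.** Compute $W\triangle C=(W\triangle A)\triangle(A\triangle C)$ and flip each of its vertices once, keeping $W\triangle A$ current. Then replace the log by its reduction modulo 2, and return it.

The reduction takes time linear in the length of the log. Bucket the pairs by their smaller end, and compute parities inside each nonempty bucket with a scratch array. Only the touched array cells are cleared afterwards.

**Total time.** Let $U_i$ be the number of updates between calls $i-1$ and $i$, and put $\sigma_0=0$. An update changes $\sigma(W)$ by at most one. So at the start of call $i$,
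$$s_i:=\sigma(W)+\sigma(C_i)\le\sigma_{i-1}+U_i+\sigma_i.$$
By Lemma 4(a) and the minimality of $\sigma(A)$, each of $W\triangle A$, $A\triangle C_i$ and $W\triangle C_i$ has size at most $s_i+2$.

During the call, the working set stays between its starting value and $C_i$. Every pair toggled in (2) is a defect just before or just after that flip, so it lies in the set given by Lemma 4(b). Each pair is toggled at most twice. Hence the flips of this call satisfy
$$\sum_w|R(w)|\le6s_i+2.$$

The call therefore creates $O(s_i+1)$ records and log entries. Before the call, the log has at most $\sigma_{i-1}+U_i$ entries. Reading a record is charged to its creation, since it is discarded in the same flip. Summing over all operations gives the stated time.

**Space.** Let $t$ be the number of updates plus the sum of $1+\sigma_i$ over the calls, both counted since the last rebuild. After any update or call with $t\ge n+m$, rebuild everything except the structure of Lemma 5. To do so, start again with $W=\emptyset$ and reinsert the current edges. These edges are found by reducing modulo 2 a list of the edges present at the last rebuild and the updates made since.

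An epoch that starts with $m_0$ edges uses time and space $O(n+m_0+t)$, and $m_0\le m+t$. So the space between operations is $O(n+m)$. For every epoch but the first, $n+m_0$ is at most the final value of $t$ in the previous epoch. The total time is thus unchanged up to a constant factor. Rebuilding also keeps timestamps within $O(\log n)$ bits. $\square$

## 6. Split Vertex Deletion

For vertex deletion, $H(A)$ may have many edges even in a yes-instance. However, it has a small vertex cover. Put $K=5k+4$.

**Lemma 12.** If $G-S$ is split and $|S|\le k$, then $H(A)$ has a vertex cover of size at most $K$.

*Proof.* Choose $C$ such that $S$ covers $H(C)$. The sides of the vertices of $S$ do not matter, so assume $C\cap S=A\cap S$. Put $X=A\setminus C$, $Y=C\setminus A$, $\alpha=|X|$ and $\beta=|Y|$. Both $X$ and $Y$ avoid $S$.

Let $v\in X$. Since $\sigma(A-v)\ge\sigma(A)$, the vertex $v$ has at least as many neighbors outside $A$ as non-neighbors in $A-v$. The set $X$ is independent, and the neighbors of $v$ outside $A$ lie in $Y\cup S$. Thus
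$$\alpha-1\le|Y\cap N(v)|+k.$$
Symmetrically, every $v\in Y$ satisfies $\beta-1\le|X\setminus N(v)|+k$.

Sum these inequalities over $X\cup Y$. Each pair joining $X$ to $Y$ is counted exactly once on the right, so
$$\alpha(\alpha-1)+\beta(\beta-1)\le\alpha\beta+k(\alpha+\beta).$$
Consequently
$$\tfrac14(\alpha+\beta)^2\le\alpha^2-\alpha\beta+\beta^2\le(k+1)(\alpha+\beta),$$
and $\alpha+\beta\le4k+4$. The set $S\cup X\cup Y$ covers $H(A)$. $\square$

Next we extract a Buss-type kernel [3] from the moments. Randomized sketches for vertex cover are known [4]. Here we need deterministic decoding in time independent of $n$.

**Lemma 13.** Let $r=4K^2+2K$, and assume the preprocessing of Lemma 8. From the moments of a graph $H$, in time $K^{O(1)}$, one can either correctly report that $H$ has no vertex cover of size at most $K$, or compute:

- a set $T$ of at most $K$ vertices, contained in every vertex cover of size at most $K$;
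- a set $D$ of at most $2K^2$ vertices, containing all non-isolated vertices of $H-T$;
- all edges of $H-T$.

In the second case, $T\cup D$ contains every inclusion-minimal vertex cover of size at most $K$.

*Proof.* We use fraction-free Gaussian elimination [2, 7]. It computes determinants and a maximal nonsingular submatrix of an integer matrix, using polynomially many ring operations and exact divisions. All intermediate values are minors, products of two minors, or differences of such products. Cramer's rule then gives an integer basis of the kernel. For dimension $K^{O(1)}$ and entries bounded by $n^{K^{O(1)}}$, all numbers have $K^{O(1)}$ words, so the time is $K^{O(1)}$.

Consider the quadratic form $F\mapsto\langle F^2\rangle_H$ on real polynomials of degree at most $K$ in each variable. Its matrix has entries $\mu_{i+i',\,j+j'}$. The form is a sum of squares, so the kernel $\mathcal K$ of this matrix consists exactly of the polynomials that vanish on all oriented edges of $H$. Compute an integer basis of $\mathcal K$.

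If $S$ is a vertex cover with $|S|\le K$, then $P_S(x)P_S(y)\in\mathcal K$. So if $\mathcal K=\{0\}$, we reject. Otherwise put
$$T=\{t\in[n]: F(t,y)\text{ is the zero polynomial for every }F\in\mathcal K\}.$$
To compute $T$, take a basis element and a power of $y$ whose coefficient $f(x)$ is nonzero. Every member of $T$ is a root of $f$, so $|T|\le K$. Find the roots of $f$ by Lemma 8 and test each against the whole basis.

The polynomial $P_S(x)P_S(y)$ shows that $T\subseteq S$ for every vertex cover $S$ of size at most $K$. Also, every vertex $t$ of degree greater than $K$ lies in $T$, because $F(t,y)$ then has more than $K$ roots. So if such a cover exists, $H-T$ has at most $K^2$ edges and at most $2K^2$ non-isolated vertices.

Now consider the quadratic form
$$g\mapsto\big\langle\,(g(x)P_T(x)P_T(y))^2\,\big\rangle_H$$
on polynomials $g$ of degree at most $2K^2$. The degree in each variable is at most $r$, so its matrix can be computed from the moments. Its kernel consists exactly of the polynomials that vanish on all non-isolated vertices of $H-T$.

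If this kernel is zero, there are more than $2K^2$ such vertices, and we reject. Otherwise take a basis element $g$, and let $D$ be its set of roots in $[n]\setminus T$, found by Lemma 8. Lemma 9 lists the edges of $H-T$.

Finally, let $S$ be a vertex cover of size at most $K$. Since $T\subseteq S$, the set $S\cap(T\cup D)$ is also a vertex cover. This proves the last assertion. $\square$

Given this output, two-way branching on the edges of $H-T$ finds a minimum vertex cover of $H$ if its size is at most $K$. This takes time $2^KK^{O(1)}$.

**Proof of Theorem 3.** Use Lemmas 5, 7 and 8 with $r=4K^2+2K$. For a set $C$, let $Q(C)$ be the set $T\cup D$ that Lemma 13 returns for $H(C)$. If the lemma rejects, let $Q(C)=\emptyset$.

To answer a query, first find a vertex cover $Z$ of $H(A)$ with $|Z|\le K$. If there is none, answer "no", which is correct by Lemma 12. Otherwise form the families
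$$\mathcal F_0=\{A\triangle Z':Z'\subseteq Z\},\qquad
\mathcal F_{i+1}=\{C\triangle\{v\}:C\in\mathcal F_i,\ v\in Q(C)\}\quad(i=0,1).$$
For each $C\in\mathcal F_0\cup\mathcal F_1\cup\mathcal F_2$, find a minimum vertex cover of $H(C)$ if its size is at most $k$. Return the smallest cover found, or "no" if there is none. There are $2^KK^{O(1)}$ sets $C$, each with $|A\triangle C|\le K+2$, so the time is $2^{O(k)}$.

Every returned set is a valid deletion set. Conversely, let $S$ be a minimum deletion set, with $|S|\le k$. Choose $C^*$ such that $S$ covers $H(C^*)$ and $C^*\cap S=A\cap S$.

A pair inside $A\setminus C^*$ or inside $C^*\setminus A$ avoids $S$. It is therefore not a defect of $C^*$, and so it is a defect of $A$. Hence each of these two sets has at most one vertex outside $Z$. It follows that some $C\in\mathcal F_0$ has $|C\triangle C^*|\le2$.

If $S$ covers $H(C)$, we are done. Otherwise, $S\cup(C\triangle C^*)$ covers $H(C)$ and has size at most $k+2\le K$. An inclusion-minimal cover inside it is not contained in $S$, so it contains some $v\in C\triangle C^*$. By Lemma 13, $v\in Q(C)$. Thus $C\triangle\{v\}$ belongs to the next family and is closer to $C^*$.

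After at most two such steps we reach a set whose defects are covered by $S$. So the algorithm returns an optimal solution. $\square$

## 7. Optimality of the exponents

Under ETH, Vertex Cover on graphs with $N$ vertices and $M$ edges cannot be solved in time $2^{o(N+M)}$ [13; 6, Chapter 14]. The reductions below are routine, and we claim no novelty for them.

**Proposition 14.** Under ETH, no deterministic data structure for Split Completion or Split Edge Deletion has initialization, amortized update and query times all bounded by $2^{o(\sqrt k)}n^{O(1)}$. The same holds for Split Vertex Deletion with the bound $2^{o(k)}n^{O(1)}$.

*Proof.* Inserting the edges one by one and making one query gives a static algorithm with a bound of the same form. So it suffices to rule out static algorithms. Let $(F,t)$ be a Vertex Cover instance with $N$ vertices, $M$ edges and $1\le t\le N$.

For Split Completion, add a disjoint clique on $M+2$ vertices, and set
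$$k=(M+1)t+\binom t2=O((N+M)^2).$$
A cover of $F$ of size at most $t$, together with $M+1$ clique vertices, is a vertex cover containing at most $k$ non-edges. Suppose instead that $F$ has no such cover. Then every vertex cover of the new graph has at least $t+1$ vertices of $F$ and at least $M+1$ clique vertices. It therefore contains at least
$$(M+1)(t+1)+\binom{t+1}2-M>k$$
non-edges. Complementing the graph gives the claim for Split Edge Deletion.

For Split Vertex Deletion, add a disjoint clique on $t+2$ vertices and set $k=t$. Deleting a vertex cover of $F$ leaves a split graph. Conversely, some edge of the clique survives any $t$ deletions. A split graph has no induced $2K_2$ [8], so the deleted vertices must cover $F$. $\square$

Theorems 1 and 3 are therefore optimal under ETH, up to the constants in the exponents. We leave open whether the constant update time of Theorem 2 can be combined with the worst-case query time of Theorem 1.
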